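# On the Stabilization of Balanced Refinements of Set-Valued Mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ map a pseudometric space into the family of compact convex subsets of dimension at most $m$ of a Banach space $X$. Shvartsman conjectured that, under the hypothesis of the Finiteness Principle for Lipschitz selections, $\min\{m+1,\dim X\}$ balanced refinements turn $F$ into a mapping that is Lipschitz in the Hausdorff distance. He proved this for $m=1$ and for $\dim X\le2$. We settle all the remaining cases. The conjecture is true for $m=2$ in every Banach space, and it is false whenever $m\ge3$ and $\dim X\ge3$. In Euclidean $\mathbf R^3$, no finite number of refinements suffices. We also prove a substitute which holds in all dimensions: the refinement in question is contained in a core of $F$.

## 1. Introduction.

Let $(\mathcal M,\rho)$ be a pseudometric space, in which distances may equal $0$ or $+\infty$. Let $X$ be a real Banach space with closed unit ball $B$. We write $\mathcal K_m(X)$ for the family of non-empty compact convex subsets of $X$ of affine dimension at most $m$, and put $\mathcal K(X)=\bigcup_m\mathcal K_m(X)$. A *selection* of $F:\mathcal M\to\mathcal K_m(X)$ is a map $f$ with $f(x)\in F(x)$ for all $x$. Set
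$$\ell(m,X)=\min\{m+1,\dim X\}.$$

The existence of Lipschitz selections is governed by the following Finiteness Principle.

**Theorem 1.1** (Fefferman, Shvartsman [3]). *Let $F:\mathcal M\to\mathcal K_m(X)$. If the restriction of $F$ to each set of at most $2^{\ell(m,X)}$ points has a $1$-Lipschitz selection, then $F$ has a $\gamma_m$-Lipschitz selection, where $\gamma_m$ depends only on $m$.*

We call a set-valued mapping $G$ *$\gamma$-Lipschitz* if its values are non-empty and $\mathrm d_{\rm H}(G(x),G(y))\le\gamma\rho(x,y)$ for all $x,y$. Here $\mathrm d_{\rm H}$ is the Hausdorff distance. Inclusions between mappings are understood pointwise.

**Definition 1.2.** A *$\gamma$-core* of $F$ is a $\gamma$-Lipschitz mapping $G:\mathcal M\to\mathcal K_m(X)$ with $G\subset F$.

A core yields a Lipschitz selection by composition with the Steiner-type point of [7]. The core used in [3] is built from all finite trees mapped into $\mathcal M$. In [8], Shvartsman proposed a much simpler construction.

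**Definition 1.3.** For $\lambda>0$, the *$\lambda$-balanced refinement* of a set-valued mapping $H$ is
$$\mathcal R_\lambda H(x)=\bigcap_{z\in\mathcal M}\,[H(z)+\lambda\rho(x,z)B].$$
Given $\vec\lambda=(\lambda_1,\dots,\lambda_k)$, we put $F^{[0]}=F$ and $F^{[j]}=\mathcal R_{\lambda_j}F^{[j-1]}$.

**Conjecture 1.4** (Shvartsman [8]). *Given $\mathcal M$, $X$ and $m\ge1$, let $\ell=\ell(m,X)$. There are constants $\lambda_1,\dots,\lambda_\ell,\gamma\ge1$ such that $F^{[\ell]}$ is a $\gamma$-core of every $F$ satisfying the hypothesis of Theorem 1.1.*

The main theorems of [8] confirm the conjecture for $\dim X=2$ and for $m=1$. The case $\dim X=1$ is also treated there. These are exactly the cases with $\ell\le2$. The later papers [9, 10] develop selection criteria and algorithms in the plane. To our knowledge, no case with $\ell\ge3$ has been decided.

Our first result treats two dimensional sets in an arbitrary Banach space.

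**Theorem 1.5.** *There is an absolute constant $\lambda_0\ge1$ with the following property. Let $F:\mathcal M\to\mathcal K_2(X)$, and suppose that the restriction of $F$ to each set of at most $8$ points has a $1$-Lipschitz selection. If*
$$\lambda_1\ge\lambda_0,\qquad \lambda_2\ge3\lambda_1,\qquad \lambda_3\ge18\lambda_2,\tag{1.1}$$
*then $F^{[3]}$ is a $49\lambda_3$-core of $F$.*

*If $F$ itself has a $1$-Lipschitz selection, then $\lambda_0$ may be replaced by $1$.*

In particular, $F^{[4]}=F^{[3]}$ whenever $\lambda_4\ge49\lambda_3$. The proof does not use Theorem 1.1. Together with [7], it therefore gives a new proof of the Finiteness Principle for $m=2$.

Our second result shows that the dimension in Theorem 1.5 cannot be raised and that the number of refinements cannot be lowered.

**Theorem 1.6.** *Let $\dim X\ge3$, and consider any one of the following ranges:*

*(a) $m\ge3$ and $1\le k\le\ell(m,X)$;*

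*(b) $m=3$ and all $k\ge1$, provided $X$ is smooth, strictly convex, or infinite dimensional;*

*(c) $m=2$ and $1\le k\le2$.*

*There exist a countable metric space $\mathcal M$ and a mapping $F:\mathcal M\to\mathcal K_m(X)$, with $0\in F(x)$ for all $x$, such that $F^{[k]}$ fails to be Lipschitz for every $k$ in this range and every choice of $\lambda_1,\dots,\lambda_k\ge1$.*

Thus a single mapping, which even has a constant selection, defeats all choices of parameters. Combining these theorems with [8], we obtain a complete answer.

**Corollary 1.7.** *For given $m$ and $X$, Conjecture 1.4 holds for all pseudometric spaces if and only if $\min\{m,\dim X\}\le2$.*

The following weaker form of the conjecture is true in all dimensions, with the predicted number of refinements.

**Theorem 1.8.** *Let $F:\mathcal M\to\mathcal K_m(X)$, $\ell=\ell(m,X)$, $\lambda_1,\dots,\lambda_\ell>0$, and $\Lambda=4^\ell\gamma_m\max_j\lambda_j$. Suppose that $F^{[\ell]}$ has non-empty values. Then for every $x_0\in\mathcal M$ and $v\in F^{[\ell]}(x_0)$, the mapping $F$ has a $\Lambda$-Lipschitz selection $f$ with $f(x_0)=v$.*

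*Moreover, $F^{[\ell]}$ is contained in a $\Lambda$-core of $F$ and contains every $(\min_j\lambda_j)$-core of $F$.*

Under the hypothesis of Theorem 1.1, the non-emptiness assumption holds as soon as all $\lambda_j\ge\gamma_m$.

Theorem 1.5 is proved in Sections 2 and 3, Theorem 1.6 in Sections 4 and 5, and Theorem 1.8 in Section 6.

**Remark 1.9.** Several ingredients come from earlier work. Lemma 2.1 is a variant of an estimate of Przesławski and Rybiński [5], which is also a main tool of [8]. The Helly argument in Lemma 3.2 follows [3]. Our use of a long segment to lower the dimension is related in spirit to the use of bases of convex sets in [2, 3]. The description of refinements by trees is taken from [8], and the approximation of finite metric spaces by trees in selection problems goes back to [6].

## 2. Distances to intersections of convex sets.

We apply $\mathcal R_\lambda$ to mappings with arbitrary values, with the conventions $\emptyset+rB=\emptyset$ and $A+\infty B=X$ for $A\ne\emptyset$. The following facts are immediate from the definition and will be used without comment.

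- We have $\mathcal R_\lambda H\subset H$. Compactness and convexity of the values are preserved.
- The refinement increases with $H$, $\lambda$, $\rho$ and $B$. Adding points to $\mathcal M$ can only decrease it at the old points.
- A mapping $H$ with non-empty compact values is $\lambda$-Lipschitz if and only if $\mathcal R_\lambda H=H$.
- If the values of $H$ lie in a subspace of $X$, then the refinement may be computed in that subspace.

**Lemma 2.1.** *Let $K,C\in\mathcal K(X)$ and $0\le3r\le R<\infty$, and suppose that $C\subset K+rB$. Then for every $p\in K$,*
$$\operatorname{dist}\big(p,K\cap(C+RB)\big)\le2\max\{\operatorname{dist}(p,C)-R,\,0\}.$$

*Proof.* We may assume that $d=\operatorname{dist}(p,C)>R$. Choose $b\in C$ with $\|p-b\|=d$, and $c\in K$ with $\|b-c\|\le r$. Put $t=(d-R)/(d-r)\in(0,1]$ and $p'=(1-t)p+tc\in K$. Then $\operatorname{dist}(p',C)\le(1-t)d+tr=R$. Since $d>3r$, we also have $\|p-p'\|\le t(d+r)\le2(d-R)$. ∎

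**Lemma 2.2.** *Let $\{C_u\}$ be a family of compact convex subsets of an affine subspace $\Pi\subset X$ of dimension at most two, and let $C=\bigcap_uC_u$. Let $p\in\Pi$ satisfy $\operatorname{dist}(p,C_u)\le\eta$ for all $u$. If $C$ contains a segment $[c-h,c+h]$ with $\|h\|\ge4\|p-c\|$, then $\operatorname{dist}(p,C)\le2\eta$.*

*Proof.* We may assume that $h\ne0$. Put $e=h/\|h\|$. Let $q$ be a point of the line $c+\mathbf Re$ nearest to $p$, and let $d=\|p-q\|$. Since $d\le\|p-c\|$ and $\|q-c\|\le2\|p-c\|$, we have
$$[q-2de,\,q+2de]\subset C.$$
If $d\le2\eta$ we are done, so let $d>2\eta$ and put $n=(p-q)/d$. By the choice of $q$, $\|n+te\|\ge1$ for all real $t$. Hence $\|\alpha n+\beta e\|\le\eta$ implies $|\alpha|\le\eta$ and $|\beta|\le2\eta$.

Each $C_u$ therefore contains a point $q+(d+\alpha)n+\beta e$ with $|\alpha|\le\eta$ and $|\beta|\le2\eta$. Form its convex combination with $q-2d(\operatorname{sign}\beta)e\in C_u$, giving the latter point the weight $\theta=|\beta|/(2d+|\beta|)\le\eta/d$. The result is $q+tn$, where
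$$t=(1-\theta)(d+\alpha)\ge(1-\eta/d)(d-\eta)\ge d-2\eta .$$
Since $q\in C_u$, the point $q+(d-2\eta)n$ belongs to every $C_u$. Its distance from $p$ is $2\eta$. ∎

## 3. Balanced refinements of two dimensional sets in a Banach space.

This section is devoted to Theorem 1.5. We use the following result of Shvartsman [6, Theorem 1.2], in the form stated in the introduction of [3].

**Theorem 3.1.** *If $\mathcal M$ has at most $n$ points and $F:\mathcal M\to\mathcal K_m(X)$ satisfies the hypothesis of Theorem 1.1, then $F$ has a $C(m,n)$-Lipschitz selection. The constant $C(m,n)\ge1$ depends only on $m$ and $n$.*

Put $\lambda_0=C(2,40)$. Under either set of assumptions in Theorem 1.5,
$$F|_S\ \text{ has a $\lambda_1$-Lipschitz selection whenever }\ \#S\le40.\tag{3.1}$$
From now on we use only (3.1) and the last two inequalities in (1.1).

**Lemma 3.2.** *For every $y\in\mathcal M$ there is a point $a\in F^{[2]}(y)$ such that $\operatorname{dist}(a,F^{[2]}(z))\le\lambda_1\rho(y,z)$ for all $z\in\mathcal M$. In particular, $F^{[3]}(y)\ne\emptyset$.*

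*Proof.* For a finite set $S\subset\mathcal M$, let $O(x,S)$ be the set of values at $x$ of the $\lambda_1$-Lipschitz selections of $F|_{S\cup\{x\}}$. This is a compact convex subset of $F(x)$. Put
$$\Gamma_n(x)=\bigcap_{\#S\le n}O(x,S).$$
Then $\Gamma_0=F$. By (3.1), any three sets $O(x,S)$ with $\#S\le13$ have a common point. Helly's theorem in the plane gives $\Gamma_{13}(x)\ne\emptyset$.

Let $v\in\Gamma_{3n+1}(x)$ and $z\in\mathcal M$, and let $S_1,S_2,S_3$ have at most $n$ points each. There is a $\lambda_1$-Lipschitz selection $f$ on $S_1\cup S_2\cup S_3\cup\{x,z\}$ with $f(x)=v$. The point $f(z)$ lies in all three sets $O(z,S_i)\cap(v+\lambda_1\rho(x,z)B)$. By Helly's theorem again, $\Gamma_n(z)$ meets $v+\lambda_1\rho(x,z)B$.

Thus $\Gamma_{3n+1}\subset\mathcal R_{\lambda_1}\Gamma_n$. Consequently $\Gamma_1\subset F^{[1]}$, $\Gamma_4\subset F^{[2]}$ and $\Gamma_{13}\subset\mathcal R_{\lambda_1}F^{[2]}$. Any $a\in\Gamma_{13}(y)$ has the required properties. ∎

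The mapping $F^{[2]}$ need not be Lipschitz. However, it satisfies a Lipschitz estimate near the middle of a long segment.

**Lemma 3.3.** *Let $w\in F^{[2]}(y)$ and $r=\rho(y,z)<\infty$. Suppose that $F^{[2]}(z)$ contains a segment $[c-h,c+h]$ with $\|h\|\ge4(\|w-c\|+\lambda_2r)$. Then $\operatorname{dist}(w,F^{[2]}(z))\le9\lambda_2r$.*

*Proof.* Choose $p\in F^{[1]}(z)$ with $\|p-w\|\le\lambda_2r$. For each $u$ with $\rho(z,u)<\infty$, put
$$C_u=F(z)\cap\big[F^{[1]}(u)+\lambda_2\rho(z,u)B\big].$$
The intersection of these sets is $F^{[2]}(z)$. Since $w\in F^{[2]}(y)$,
$$\operatorname{dist}(p,F^{[1]}(u))\le\lambda_2r+\lambda_2\rho(y,u)\le\lambda_2\rho(z,u)+2\lambda_2r .$$
We also have $F^{[1]}(u)\subset F(z)+\lambda_1\rho(z,u)B$ and $\lambda_2\ge3\lambda_1$. Lemma 2.1 gives $\operatorname{dist}(p,C_u)\le4\lambda_2r$.

Since $\|h\|\ge4\|p-c\|$, Lemma 2.2 applies in the affine hull of $F(z)$. It yields $\operatorname{dist}(p,F^{[2]}(z))\le8\lambda_2r$, and the lemma follows. ∎

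**Proposition 3.4.** *Let $v\in F^{[2]}(y)$ and $\varepsilon\ge0$. Suppose that*
$$\operatorname{dist}(v,F^{[2]}(z))\le\lambda_3\rho(y,z)+\varepsilon\quad\text{for all }z\in\mathcal M.$$
*Then $\operatorname{dist}(v,F^{[3]}(y))\le24\varepsilon$.*

*Proof.* Let $a$ be the point from Lemma 3.2. We may assume that $\varepsilon>0$ and $L=\|a-v\|>0$. Put
$$w(t)=v+t(a-v)/L\in F^{[2]}(y),\qquad 0\le t\le L.$$
We show that $w(\min\{L,24\varepsilon\})\in F^{[3]}(y)$.

Fix $z$ with $r=\rho(y,z)<\infty$. Put $\sigma=\lambda_3r+\varepsilon$ and $\varphi(t)=\operatorname{dist}(w(t),F^{[2]}(z))$. The function $\varphi$ is convex, $\varphi(0)\le\sigma$, and $\varphi(L)\le\lambda_1r\le\lambda_3r/2$. In particular, $\varphi\le\sigma$ on $[0,L]$. We claim that
$$\varphi(t^*)\le\lambda_3r/2\quad\text{for some }t^*\le\min\{L,12\sigma\}.\tag{3.2}$$

If $L\le12\sigma$, take $t^*=L$. Otherwise, choose points $c-h$ and $c+h$ of $F^{[2]}(z)$ within distance $\sigma$ of $w(0)$ and $w(12\sigma)$ respectively. Then
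$$\|w(6\sigma)-c\|\le\sigma\qquad\text{and}\qquad\|h\|\ge5\sigma\ge4(\sigma+\lambda_2r).$$
Lemma 3.3 gives $\varphi(6\sigma)\le9\lambda_2r\le\lambda_3r/2$. This proves (3.2).

Now put $\theta=\varepsilon/(\varepsilon+\lambda_3r/2)$. By convexity,
$$\varphi(\theta t^*)\le(1-\theta)\sigma+\theta\lambda_3r/2=\lambda_3r .$$
Hence $\varphi\le\lambda_3r$ on $[\theta t^*,L]$. Since $\theta t^*\le12\theta\sigma\le24\varepsilon$, this interval contains $\min\{L,24\varepsilon\}$. That number does not depend on $z$, so the proposition follows. ∎

*Proof of Theorem 1.5.* By Lemma 3.2, the values of $F^{[3]}$ are non-empty. Let $\rho(x,y)<\infty$ and $v_0\in F^{[3]}(x)$. Choose $v\in F^{[2]}(y)$ with $\|v-v_0\|\le\lambda_3\rho(x,y)$. For every $z$,
$$\operatorname{dist}(v,F^{[2]}(z))\le\lambda_3\rho(x,y)+\lambda_3\rho(x,z)\le\lambda_3\rho(y,z)+2\lambda_3\rho(x,y).$$
Proposition 3.4 gives $\operatorname{dist}(v,F^{[3]}(y))\le48\lambda_3\rho(x,y)$. Therefore $\operatorname{dist}(v_0,F^{[3]}(y))\le49\lambda_3\rho(x,y)$. The same holds with $x$ and $y$ exchanged. ∎

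## 4. Collapsing set-valued mappings.

In this section $Z$ is a finite dimensional normed space. We first construct mappings into $Z$ whose last refinement is empty at one point and non-empty at another. We then pass to long cones over their values. The common vertex of the cones is a constant selection, while the difference between the two points becomes a large Hausdorff distance.

### 4.1 Collapses and critical indices.

**Definition 4.1.** Let $\vec\lambda\in(0,\infty)^k$, $k\ge1$. A *collapse for $\vec\lambda$ in $Z$* is a mapping $F:\mathcal M\to\mathcal K(Z)$ on a finite metric space, together with points $x,y\in\mathcal M$ such that
$$F^{[k]}(x)\ne\emptyset,\qquad F^{[k]}(y)=\emptyset .$$
Its *dimension* is the largest dimension of a value of $F$.

Let $F_\eta^{[j]}$ denote the refinements of $F+\eta B$ with parameters $(1+\eta)\vec\lambda$.

**Lemma 4.2.** *If $F$ is a collapse, then $F_\eta^{[k]}(y)=\emptyset$ for some $\eta>0$.*

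*Proof.* If compact sets $A_\eta$ decrease to $A$ and $r_\eta\downarrow r$ as $\eta\downarrow0$, then $A_\eta+r_\eta B$ decreases to $A+rB$. By induction on $j$, the compact sets $F_\eta^{[j]}(z)$ decrease to $F^{[j]}(z)$. A nested family of compact sets with empty intersection has an empty member. ∎

Since $\vec\lambda$ need not be monotone, we single out the steps that our constructions will use. Call an index $i$ *critical* if $\lambda_i\le\lambda_{i'}$ for all $i'>i$. Let $i_1<\dots<i_s=k$ be the critical indices, and put $i_0=0$ and $\mu_j=\lambda_{i_j}$. We call $s$ the *rank* of $\vec\lambda$. Clearly $\mu_1\le\dots\le\mu_s$.

The first critical index not less than $i$ is the first index at which $\min\{\lambda_i,\dots,\lambda_k\}$ is attained in $[i,k]$. Hence there is $\varepsilon\in(0,1)$ such that
$$\lambda_i\ge(1+\varepsilon)\mu_j\quad\text{whenever }i_{j-1}<i<i_j.\tag{4.1}$$
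For $1\le j\le s$, let $\vec\lambda^{(j)}$ consist of the terms of $\vec\lambda$ with index greater than $i_{s-j}$. This sequence has rank $j$, and $\vec\lambda^{(s)}=\vec\lambda$.

### 4.2 A binary tree of tangent balls.

For a unit vector $a\in Z$, put $J(a)=\{\xi\in Z^*:\|\xi\|=\xi(a)=1\}$.

**Definition 4.3.** Unit vectors $a_1,\dots,a_s$ form a *$\kappa$-chain* if, for every $j<s$, the vector $a_j$ is an extreme point of $B$ and $|\xi(a_{j+1})|<\kappa$ for all $\xi\in J(a_j)$.

In the Euclidean plane, $e_1,e_2,e_1,e_2,\dots$ is a $\kappa$-chain for every $\kappa>0$. The one-sided derivative of the norm at $a$ in the direction $b$ equals $\max_{\xi\in J(a)}\xi(b)$. Every $\kappa$-chain therefore satisfies
$$\|a_j+ta_{j+1}\|\le1+\kappa|t|\quad\text{for all sufficiently small }|t|.\tag{4.2}$$

**Proposition 4.4.** *Let $\vec\lambda$ have rank $s$. Suppose that $Z$ contains a $\kappa$-chain of length $s$ with $\kappa\le\mu_1/(4\mu_s)$. Then there is a collapse $F$ for $\vec\lambda$ in $Z$.*

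*Given $\nu>0$, one can also arrange that $F\subset K$, where $K:\mathcal M\to\mathcal K(Z)$ is $\nu$-Lipschitz and, for each $z$, either $F(z)=K(z)$ or $K(z)$ is a segment.*

*Proof.* Let $\tau>0$ be small and put $r_j=\tau^j$. The constants in the $O$-terms below do not depend on $\tau$.

Take a full binary tree with root $y$ at height $s$ and leaves at height $0$. Join $y$ to one more vertex $x$, of height $s+1$. An edge between heights $j$ and $j-1$ is said to have *level* $j$, and is given length $r_j$. Let $\mathcal M$ be the vertex set with the path metric, and write $\operatorname{ht}(z)$ for the height of $z$. Put
$$b_j=\mu_jr_ja_j\quad(j<s),\qquad b_s=\mu_s(r_s+r_{s+1})a_s .$$
Set $p_x=p_y=0$. If $z$ has height $j\in[1,s]$ and children $z^\pm$, set $p_{z^\pm}=p_z\pm b_j$. The set $Q_j=\{p_z:\operatorname{ht}(z)\ge j\}$ has diameter $O(\tau^{j+1})$.

For $z$ of height $0$ with parent $z'$, put
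$$F(z)=\{p_z\},\qquad K(z)=p_{z'}+[-b_1,b_1].$$
For all other $z$, put $F(z)=K(z)=\operatorname{conv}Q_1+[-b_1,b_1]$. The mapping $K$ changes only along edges of length $\tau$, and there by $O(\tau^2)$. Hence it is $\nu$-Lipschitz for small $\tau$.

*STEP 1. We show that $F^{[k]}(y)=\emptyset$.* Let $\operatorname{ht}(z)=j$, where $1\le j<s$. Since $a_j$ is an extreme point, the two balls of radius $\mu_jr_j$ centered at $p_{z^\pm}$ meet only at $p_z$. By induction, $F^{[i_j]}(z)\subset\{p_z\}$ whenever $\operatorname{ht}(z)=j<s$. Thus $F^{[k]}(y)$ lies in both balls of radius $\mu_sr_s$ centered at $\pm b_s$. These balls are disjoint.

To estimate the refinements from below, we define, for $0\le j<s$,
$$G_j(z)=\begin{cases}\{p_z\},&\operatorname{ht}(z)\le j,\\ Q_{j+1},&\operatorname{ht}(z)>j.\end{cases}$$
Note that $G_0\subset F$ and that $p_z\in G_j(z)$ for all $z$ and $j$.

*STEP 2. For $1\le j\le s$, the mapping $G_{j-1}$ is $(1+\varepsilon)\mu_j$-Lipschitz.* It suffices to check this on edges. At the ends of an edge of level $i>j$, both values equal $Q_j$. If $i<j$, the values are points at distance $\mu_ir_i\le\mu_jr_i$. If $i=j$, their Hausdorff distance is at most
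$$\|b_j\|+\operatorname{diam}Q_j=\mu_jr_j+O(\tau^{j+1})\le(1+\varepsilon)\mu_jr_j$$
for small $\tau$.

*STEP 3. For $1\le j<s$, we have $G_j\subset\mathcal R_{\mu_j}G_{j-1}$.* Let $\bar q\in Q_j$ and $\operatorname{ht}(u)=j-1$. Then
$$\bar q-p_u=\pm\mu_jr_ja_j+t\mu_{j+1}r_{j+1}a_{j+1}+O(\tau^{j+2}),\qquad|t|\le2 .$$
Since $2\kappa\mu_{j+1}\le\mu_j/2$, inequality (4.2) gives, for small $\tau$,
$$\|\bar q-p_u\|\le\mu_jr_j+\tfrac12\mu_jr_{j+1}+O(\tau^{j+2})\le\mu_j(r_j+r_{j+1}).\tag{4.3}$$
Note also that $z\mapsto p_z$ is $\mu_j$-Lipschitz along edges of level at most $j$.

Let $q\in G_j(z)$ and $w\in\mathcal M$. We need $q'\in G_{j-1}(w)$ with $\|q-q'\|\le\mu_j\rho(z,w)$. For a vertex $v$ of height less than $j$, let $\bar v$ be its ancestor of height $j$. For the other vertices, let $\bar v=v$.

If $\bar z=\bar w$ and this vertex has height $j$, then $q=p_z$, and we take $q'=p_w$.

In all remaining cases,
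$$\rho(z,w)=\rho(z,\bar z)+\rho(\bar z,\bar w)+\rho(\bar w,w).$$
Put $\bar q=p_{\bar z}$ if $\operatorname{ht}(z)\le j$, and $\bar q=q$ otherwise. Then $\bar q\in Q_j$ and $\|q-\bar q\|\le\mu_j\rho(z,\bar z)$. If $\operatorname{ht}(w)\ge j$, take $q'=\bar q$.

If $\operatorname{ht}(w)<j$, then $\bar z\ne\bar w$, and so $\rho(\bar z,\bar w)\ge r_{j+1}$. Let $u$ be the child of $\bar w$ on the path to $w$. By (4.3),
$$\|q-p_w\|\le\mu_j\big[\rho(z,\bar z)+r_{j+1}+r_j+\rho(u,w)\big]\le\mu_j\rho(z,w),$$
and we take $q'=p_w$.

*STEP 4. We show that $F^{[k]}(x)\ne\emptyset$.* Suppose that $G_{j-1}\subset F^{[i_{j-1}]}$, as is the case for $j=1$. Step 2 and (4.1) give $G_{j-1}\subset F^{[i_j-1]}$. If $j<s$, Step 3 then gives $G_j\subset F^{[i_j]}$. By induction, $G_{s-1}\subset F^{[k-1]}$.

Thus $p_w\in F^{[k-1]}(w)$ for every $w$. Summing along the path from $x$ to $w$, we get $\|p_w\|\le\mu_s\rho(x,w)$. Hence $0\in F^{[k]}(x)$. ∎

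### 4.3 Delaying a collapse.

A general norm need not have long chains. The next lemma raises the rank by one, using a direction transversal to the sets instead.

**Lemma 4.5.** *Let $\vec\lambda$ have rank $s\ge2$, and let $F:\mathcal M\to\mathcal K(Z)$ be a collapse for $\vec\lambda^{(s-1)}$. Suppose that $F\subset K$, where $K:\mathcal M\to\mathcal K_d(Z)$ is $(\mu_1/2)$-Lipschitz. Suppose also that, for each $z$, either $F(z)=K(z)$ or $\dim K(z)<\dim Z$. Then there is a collapse for $\vec\lambda$ in $Z$ of dimension at most $d$.*

*Proof.* Write $i=i_1$ and $\mu=\mu_1$. Refinements of $F$ are taken with the parameters $\lambda_{i+1},\dots,\lambda_k$, all of which are at least $\mu$. Take $\eta$ from Lemma 4.2 and $\varepsilon$ from (4.1).

Fix $z$ with $F(z)\ne K(z)$. Choose a functional $\phi_z$ of norm one that is constant on $K(z)$, and a unit vector $e_z$ with $\phi_z(e_z)=1$. Let
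$$E_z=\{q\in K(z):\operatorname{dist}(q,F(z))\ge\eta\}.$$
There is a finite family $\mathcal G_z$ of affine functions such that
$$0\le g\le1+\varepsilon\ \text{ on }K(z),\qquad g\le1\ \text{ on }F(z)\qquad(g\in\mathcal G_z),$$
and $\max_{g\in\mathcal G_z}g>1$ on $E_z$. Indeed, for $q\in E_z$ take an affine function $\psi$ with $\psi\le0$ on $F(z)$ and $\psi(q)>0$, and put $g=1+c\psi$ with small $c>0$. Finitely many such functions suffice by compactness.

Enlarge $\mathcal M$ by adding a point $(z,g)$ for each such $z$ and each $g\in\mathcal G_z$. Let $\delta>0$ be small. For a new point $u=(z,g)$, put
$$\bar u=z,\qquad\delta_u=\delta,\qquad A_uq=q+\mu\delta g(q)e_z .$$
For $u\in\mathcal M$, put $\bar u=u$, $\delta_u=0$ and $A_uq=q$. Extend the metric by $\rho(u,v)=\delta_u+\rho(\bar u,\bar v)+\delta_v$ for $u\ne v$. We have
$$\|A_uq-q\|\le(1+\varepsilon)\mu\delta_u\ \text{ on }K(\bar u),\qquad\|A_uq-q\|\le\mu\delta_u\ \text{ on }F(\bar u).\tag{4.4}$$
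For a mapping $H\subset K$ on $\mathcal M$, define $\widehat H(u)=A_u(H(\bar u))$. The values of $\widetilde F=\widehat K$ belong to $\mathcal K_d(Z)$. We show that $\widetilde F$ is a collapse for $\vec\lambda$.

By (4.4), $\widetilde F$ is $(1+\varepsilon)\mu$-Lipschitz. Hence $\widetilde F^{[i-1]}=\widetilde F$, by (4.1).

We next check that $\widehat F\subset\widetilde F^{[i]}$. Let $q\in F(\bar u)$ and $v\ne u$. If $\bar v=\bar u$, then $\|A_uq-A_vq\|\le\mu\rho(u,v)$ by (4.4). Otherwise, choose $q'\in K(\bar v)$ with $\|q-q'\|\le\frac\mu2\rho(\bar u,\bar v)$. For small $\delta$,
$$\|A_uq-A_vq'\|\le\mu\delta_u+\tfrac\mu2\rho(\bar u,\bar v)+(1+\varepsilon)\mu\delta_v\le\mu\rho(u,v),$$
as required.

If $H\subset F$ and $\lambda\ge\mu$, then the second inequality in (4.4) gives $\widehat{\mathcal R_\lambda H}\subset\mathcal R_\lambda\widehat H$. By induction,
$$\widetilde F^{[k]}(x)\supset F^{[k-i]}(x)\ne\emptyset.$$

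Finally, let $z\in\mathcal M$ with $F(z)\ne K(z)$, and let $q\in\widetilde F^{[i]}(z)\subset K(z)$. For each $g\in\mathcal G_z$ there is $q'\in K(z)$ with
$$\|q'+\mu\delta g(q')e_z-q\|\le\mu\delta .$$
Applying $\phi_z$, we get $g(q')\le1$. It follows that $\|q-q'\|\le2\mu\delta$, and so $g(q)\le1+O(\delta)$, uniformly in $q$. Since $E_z$ is compact, this excludes $q\in E_z$ when $\delta$ is small.

Thus $\widetilde F^{[i]}\subset F+\eta B$ on all of $\mathcal M$, and $\widetilde F^{[k]}(y)\subset F_\eta^{[k-i]}(y)=\emptyset$. ∎

### 4.4 Cones over a collapse.

**Lemma 4.6.** *Let $Y$ be a finite dimensional normed space, let $0\ne e\in Y$, and give $Z=Y/\mathbf Re$ the quotient norm. Let $F:\mathcal M\to\mathcal K_d(Z)$ be a collapse for $\vec\lambda$, and let $\gamma>0$.*

*Then there exist a metric $\rho'$ on $\mathcal M$, a mapping $\widetilde F:\mathcal M\to\mathcal K_{d+1}(Y)$ whose values have a common point, and an open neighborhood $U$ of $\vec\lambda$, with the following property. For all parameters in $U$, the refinement $\widetilde F^{[k]}$ on $(\mathcal M,\rho')$ is not $\gamma$-Lipschitz.*

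*Proof.* Take $\eta$ from Lemma 4.2 and put $\rho'=(1+\eta/2)\rho$. Choose $U$ so that, for all $\vec\lambda'\in U$ and all $j$,
$$(1+\eta/4)\lambda_j\rho\le\lambda_j'\rho'\le(1+\eta)\lambda_j\rho .\tag{4.5}$$
Identify $Y$ linearly with $Z\times\mathbf R$ so that the quotient map is $(q,t)\mapsto q$. Fix $c$ with $|t|\le c\|(q,t)\|$, and put
$$D=c(1+\eta)\operatorname{diam}(\mathcal M,\rho)\max_j\lambda_j,\qquad D_0=c\gamma\rho'(x,y).$$
For $T>D_0+kD$, define
$$\Phi(q,t)=\big((1+t/T)q,\,t\big),\qquad\widetilde F(z)=\Phi\big(F(z)\times[-T,T]\big).$$
The set $\widetilde F(z)$ is the cone with vertex $(0,-T)$ and base $2F(z)\times\{T\}$. It therefore belongs to $\mathcal K_{d+1}(Y)$.

On the bounded set $\big(\bigcup_zF(z)\big)\times[-D_0-kD,D_0+kD]$, the map $\Phi-\mathrm{id}$ has Lipschitz constant $O(1/T)$. Fix $T$ so large that, on this set, $\Phi$ is $(1+\eta/4)$-Lipschitz and $\|tq/T\|_Z\le\eta$.

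Let the refinements of $\widetilde F$ be taken with respect to $\rho'$ and any $\vec\lambda'\in U$. We claim that, for $0\le j\le k$,
$$q\in F^{[j]}(z),\ \ |t|\le(k-j)D\quad\Longrightarrow\quad\Phi(q,t)\in\widetilde F^{[j]}(z),\tag{4.6}$$
$$(q,t)\in\widetilde F^{[j]}(z),\ \ |t|\le D_0+(k-j)D\quad\Longrightarrow\quad q\in F_\eta^{[j]}(z).\tag{4.7}$$
Both statements hold for $j=0$. Suppose they hold for $j-1$, and let $w\in\mathcal M$.

For (4.6), choose $q'\in F^{[j-1]}(w)$ with $\|q-q'\|_Z\le\lambda_j\rho(z,w)$. Choose $t'$ with $\|(q,t)-(q',t')\|=\|q-q'\|_Z$. Then $|t-t'|\le D$, so $\Phi(q',t')\in\widetilde F^{[j-1]}(w)$. By (4.5), this point is within $\lambda'_j\rho'(z,w)$ of $\Phi(q,t)$.

For (4.7), choose $(q',t')\in\widetilde F^{[j-1]}(w)$ within $\lambda'_j\rho'(z,w)$ of $(q,t)$. Again $|t-t'|\le D$, so $q'\in F_\eta^{[j-1]}(w)$. By (4.5), $\|q-q'\|_Z\le(1+\eta)\lambda_j\rho(z,w)$. This proves the claim.

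By (4.6), $\widetilde F^{[k]}(x)$ contains a point with $t=0$. By (4.7), the compact set $\widetilde F^{[k]}(y)$ contains no point with $|t|\le D_0$, although it contains the common vertex. Hence the Hausdorff distance between these two sets exceeds $D_0/c=\gamma\rho'(x,y)$. ∎

## 5. Counterexamples in dimension three and higher.

We begin by finding chains in quotient spaces. We use the following theorem of Klee [4]: a three dimensional convex body is a polytope if all its two dimensional projections are polygons.

**Lemma 5.1.** *Let $Y$ be a three dimensional normed space, and let $\kappa>0$.*

*(i) Some quotient $P=Y/\mathbf Re$, $e\ne0$, contains a $\kappa$-chain of length two.*

*(ii) If $Y$ is smooth or strictly convex, then every such quotient contains $\kappa$-chains of all lengths.*

*Proof.* (i) It suffices to find $P$ and an extreme point $a_1$ of its unit ball with $\operatorname{diam}J(a_1)<\kappa$. We can then take for $a_2$ a unit vector annihilated by some element of $J(a_1)$.

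Suppose first that the unit ball of some quotient $P$ has infinitely many extreme points $a$. The sets $J(a)$ are points or segments of the unit circle of $P^*$, and any two of them share at most one point. This circle has finite length, so one of these sets has diameter less than $\kappa$.

Otherwise, the unit ball of $Y$ is a polytope by Klee's theorem. Let $v$ be one of its vertices. Then $J(v)$ is a facet of the unit ball of $Y^*$. Choose $\xi_1,\xi_2$ in the relative interiors of two adjacent edges of this facet, with $\|\xi_1-\xi_2\|<\kappa$. The plane $E=\operatorname{span}\{\xi_1,\xi_2\}$ meets $J(v)$ exactly in $[\xi_1,\xi_2]$.

Let $e$ span the annihilator of $E$, so that $P^*=E$. The image $a_1$ of $v$ in $P$ is a unit vector with $J(a_1)=[\xi_1,\xi_2]$. It is extreme, since it is the only point of $P$ at which $\xi_1=\xi_2=1$.

(ii) In finite dimensions, smoothness and strict convexity pass to quotients, by duality.

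If $P$ is smooth, we construct the chain backwards. Given $a_{j+1}$, choose $\xi$ of norm one with $\xi(a_{j+1})=0$. Let $a_j$ be an extreme point of the face of the unit ball on which $\xi=1$. Then $a_j$ is extreme in the ball, and $J(a_j)=\{\xi\}$.

If $P$ is strictly convex, all unit vectors are extreme. The points $a$ for which $J(a)$ is a singleton are dense in the unit circle. Start at one of them. Given $J(a_j)=\{\xi\}$, choose such a point $a_{j+1}$ with $|\xi(a_{j+1})|<\kappa$. ∎

**Proposition 5.2.** *Let $X$, $m$ and $k$ be as in any of the three cases of Theorem 1.6, and let $\vec\lambda\in[1,\infty)^k$. Then there exist a finite dimensional subspace $Y\subset X$, a non-zero $e\in Y$, and a collapse for $\vec\lambda$ in $Y/\mathbf Re$ of dimension at most $m-1$.*

*Proof.* Let $s\le k$ be the rank of $\vec\lambda$. The number $\kappa=\min_j\lambda_j/(4\max_j\lambda_j)$ is admissible in Proposition 4.4 for each of the sequences $\vec\lambda^{(j)}$.

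*Case (a).* Choose a three dimensional subspace of $X$, and let $P$ be its quotient by the line $\mathbf Re$ given by Lemma 5.1(i). If $s\le2$, Proposition 4.4 gives a collapse in $P$. Its dimension is at most $2\le m-1$.

Let $s\ge3$. Apply Proposition 4.4 to $\vec\lambda^{(2)}$ with $\nu=1/2$. Lemma 4.5 then gives a collapse for $\vec\lambda^{(3)}$ in $P$. Since $s\le\dim X$, our three dimensional subspace lies in a subspace $Y\subset X$ of dimension $s$. Choose subspaces
$$P=Z_2\subset Z_3\subset\dots\subset Z_{s-1}=Y/\mathbf Re,\qquad\dim Z_j=j .$$

Suppose that $3\le j\le s-1$ and that we have a collapse for $\vec\lambda^{(j)}$ in $Z_{j-1}$. Regard it as a collapse in $Z_j$. Apply Lemma 4.5 with $K$ constantly equal to a large ball of $Z_{j-1}$. We obtain a collapse for $\vec\lambda^{(j+1)}$ in $Z_j$ of dimension at most $j-1$.

This process ends with a collapse for $\vec\lambda$ in $Y/\mathbf Re$ of dimension at most $\max\{2,s-2\}$. That is at most $m-1$, since $m\ge3$ and $s\le m+1$.

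*Case (b).* If $X$ is smooth or strictly convex, take any three dimensional $Y\subset X$ and apply Lemma 5.1(ii) and Proposition 4.4.

Let $X$ be infinite dimensional. Proposition 4.4 gives a collapse for $\vec\lambda$ in the Euclidean plane. By Lemma 4.2, it remains a collapse for every norm whose unit ball lies between the Euclidean disk $B$ and $(1+\eta)B$. By Dvoretzky's theorem [1], $X$ has a three dimensional subspace $Y$ that is $(1+\eta)$-isomorphic to Euclidean space. Any quotient of $Y$ by a line is isometric to a plane with such a norm.

*Case (c).* Take any three dimensional $Y\subset X$ and any quotient $P$ of $Y$ by a line. A single unit vector is a chain of length one. Hence Proposition 4.4 gives a collapse for $\vec\lambda^{(1)}$ in a one dimensional subspace of $P$. If $s=2$, apply Lemma 4.5 in $P$ with $K$ constantly equal to a long segment. In both cases the resulting collapse has dimension at most one. ∎

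*Proof of Theorem 1.6.* Fix $k$ in the given range and a positive integer $\gamma$. Apply Proposition 5.2 and Lemma 4.6 to each $\vec\lambda\in[1,\infty)^k$. Countably many of the resulting neighborhoods $U$ cover $[1,\infty)^k$.

Letting $k$ and $\gamma$ vary, we obtain a sequence of finite metric spaces $\mathcal M_n$ and mappings $F_n:\mathcal M_n\to\mathcal K_m(X)$. For every admissible $k$, every $\vec\lambda\in[1,\infty)^k$ and every $\gamma$, some $F_n^{[k]}$ is not $\gamma$-Lipschitz. After translating each $F_n$, we may assume that all its values contain $0$.

Choose $R_n\ge\operatorname{diam}\mathcal M_n$ so that all values of $F_n$ lie in $R_nB$. Let $\mathcal M$ be the disjoint union of the spaces $\mathcal M_n$, with distance $R_n+R_{n'}$ between points of $\mathcal M_n$ and $\mathcal M_{n'}$ for $n\ne n'$. This is a countable metric space. Put $F=F_n$ on $\mathcal M_n$.

All values of all refinements of $F$ contain $0$, and all $\lambda_j\ge1$. Hence, for $z\in\mathcal M_n$ and $w\notin\mathcal M_n$,
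$$F^{[j-1]}(w)+\lambda_j\rho(z,w)B\supset R_nB\supset F(z).$$
By induction, $F^{[j]}=F_n^{[j]}$ on $\mathcal M_n$. Therefore $F^{[k]}$ is not $\gamma$-Lipschitz for any $\gamma$. ∎

## 6. Lipschitz selections through the points of a refinement.

It remains to prove Theorem 1.8. The *depth* of a rooted tree is the largest number of edges in a path starting at the root. Call a tree whose vertex set is an $n$-point pseudometric space *admissible* if the path between any two vertices $u,w$ has $\rho$-length at most $n^2\rho(u,w)$.

**Lemma 6.1.** *Let $S$ be a pseudometric space with $n\ge1$ points, and let $k\ge0$ be an integer.*

*(i) If $n<2^{k+1}$, there is an admissible rooted tree on $S$ of depth at most $k$.*

*(ii) If $n\le2^k$, the root may be any prescribed point $o\in S$.*

*Proof.* We prove both statements by induction on $n$. The case $n=1$ is trivial, so let $n\ge2$. Then $k\ge1$.

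Let $D=\operatorname{diam}S\in[0,\infty]$. The graph joining the pairs at distance less than $D/(n-1)$ is disconnected, since otherwise all distances would be less than $D$. Hence $S$ splits into non-empty parts $S'$ and $S''$ at distance at least $D/(n-1)$ from each other.

In case (i), label the parts so that $\#S''\le\#S'$. In case (ii), label them so that $o\in S'$. In both cases $\#S''<2^k$. By the induction hypothesis, $S''$ carries an admissible tree of depth at most $k-1$. Likewise, $S'$ carries one of depth at most $k$, rooted at $o$ in case (ii).

Make the root of $S''$ a child of the root of $S'$. The new tree has depth at most $k$, and paths within each part are unchanged. A path from $u\in S'$ to $w\in S''$ has length at most $(n-1)D\le n^2\rho(u,w)$. ∎

*Proof of Theorem 1.8.* Define $F'$ by $F'(x_0)=\{v\}$ and $F'=F$ elsewhere. Let $S\subset\mathcal M$ be non-empty with $\#S\le2^\ell$. If $x_0\in S$, put $o=x_0$ and $f(o)=v$. Otherwise, choose any $o\in S$ and any $f(o)\in F^{[\ell]}(o)$.

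By Lemma 6.1, there is an admissible tree on $S$ of depth at most $\ell$, rooted at $o$. We extend $f$ down this tree. Suppose that $u$ has depth $j<\ell$, that $f(u)\in F^{[\ell-j]}(u)$, and that $w$ is a child of $u$. By Definition 1.3, we can choose $f(w)\in F^{[\ell-j-1]}(w)$ with
$$\|f(u)-f(w)\|\le\lambda_{\ell-j}\,\rho(u,w).$$
By admissibility, $f$ is a selection of $F'|_S$ with Lipschitz constant at most $4^\ell\max_j\lambda_j$. Apply Theorem 1.1 to $F'$, with $\rho$ multiplied by this constant. We obtain a $\Lambda$-Lipschitz selection of $F$ taking the value $v$ at $x_0$.

Now let $G(x)$ be the closure of the set of values at $x$ of all $\Lambda$-Lipschitz selections of $F$. This is a compact convex subset of $F(x)$, and we have just shown that it contains $F^{[\ell]}(x)$. Evaluating each selection at two points shows that $G$ is $\Lambda$-Lipschitz. Thus $G$ is a $\Lambda$-core containing $F^{[\ell]}$.

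Finally, a $(\min_j\lambda_j)$-core of $F$ is fixed by each $\mathcal R_{\lambda_j}$, and is therefore contained in $F^{[\ell]}$. ∎
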